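\documentclass[reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nt}{\nabla_{\boldsymbol\tau}}
\newcommand{\dn}{\partial_{\bf n}}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{{\bf 1}}

\begin{document}
\title[NSCH equations with degenerate mobility and moving contact lines]{Global weak solutions of Navier-Stokes/Cahn-Hilliard equations with degenerate mobility and moving contact lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords}: Navier-Stokes/Cahn-Hilliard equations; degenerate mobility; generalized Navier boundary condition; relaxation boundary condition; global existence}
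\thanks{{\it AMS Subject Classification}: 35D30, 35K65, 35Q35, 76T06}

\begin{abstract}
We consider two incompressible fluids whose diffuse interface moves along a solid wall. The flow obeys the Navier-Stokes/Cahn-Hilliard system with the degenerate mobility $1-\phi^2$ and the Flory-Huggins potential. On the wall we impose the generalized Navier and relaxation conditions of Qian-Wang-Sheng, without surface diffusion. We construct global weak solutions in every smooth bounded domain in 2D and 3D, for arbitrary positive densities and all data of finite energy. The relaxation condition holds almost everywhere on the wall, even where the mobility vanishes. The classical entropy estimate does not close under these boundary conditions. We replace it by a weighted estimate whose only bad boundary term is controlled by the damping of the relaxation condition, and we recover the normal derivative at the pure phases by an integral form of Hopf's lemma.
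\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Formulation of the problem}
Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a smooth bounded domain with boundary $\Gamma$ and outer unit normal $\bn$. Following Abels-Garcke-Gr\"un \cite{AGG}, a mixture of two incompressible fluids in $\Omega$ is described by the Navier-Stokes/Cahn-Hilliard (NSCH) system
\begin{equation}\label{NSCH}
\begin{cases}
(\rho\bu)_t+\dv\big(\bu\otimes(\rho\bu+\rho_*\bJ)\big)+\nabla p=\dv\big(2\nu(\phi)\mathbb D\bu\big)-\dv(\nabla\phi\otimes\nabla\phi),\\
\dv\bu=0,\\
\phi_t+\bu\cdot\nabla\phi+\dv\bJ=0,\\
\bJ=-m(\phi)\nabla\mu,\qquad \mu=-\Delta\phi+F'(\phi).
\end{cases}
\end{equation}
The unknowns are the velocity $\bu$, the pressure $p$ and the order parameter $\phi\in[-1,1]$, and $\mathbb D\bu$ is the symmetric part of $\nabla\bu$. The density is $\rho=\bar\rho+\rho_*\phi$, with constants $\bar\rho>|\rho_*|$. The choice $\rho_*=0$ gives model H. We work with the degenerate mobility and the logarithmic potential
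\begin{equation}\label{mF}
m(s)=(1-s^2)_+,\qquad F=\theta G+W,\qquad G(s)=\tfrac12\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big].
\end{equation}
Note that $mG''=1$ on $(-1,1)$. The Flory-Huggins potential corresponds to $W(s)=-\theta_cs^2/2$.

To let the contact line move, Qian-Wang-Sheng \cite{QWS1,QWS2} introduced the generalized Navier boundary condition (GNBC) and the relaxation boundary condition. With $\cL=\dn\phi+\gamma'(\phi)$, the conditions on $\Gamma$ are
\begin{equation}\label{BC}
\begin{cases}
\bu\cdot\bn=0,\qquad \bJ\cdot\bn=0,\\
\beta(\phi)\bu_{\boldsymbol\tau}+\big(2\nu(\phi)\mathbb D\bu\,\bn\big)_{\boldsymbol\tau}=\cL\,\nt\phi,\\
\phi_t+\bu_{\boldsymbol\tau}\cdot\nt\phi=-\cL .
\end{cases}
\end{equation}
The subscript $\boldsymbol\tau$ denotes the tangential part, and $\gamma$ is the wall energy density. We assume that
\begin{equation}\label{ass}
\theta>0,\qquad W,\gamma\in C^2([-1,1]),\qquad \gamma'(\pm1)=0,\qquad \nu,\beta\in C([-1,1];(0,\infty)).
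\end{equation}
Both usual wall energies, the multiples of $\sin(\pi s/2)$ and of $3s-s^3$, are admissible. The initial condition is
\begin{equation}\label{IC}
(\bu,\phi)|_{t=0}=(\bu_0,\phi_0).
\end{equation}
We shall solve \eqref{NSCH}, \eqref{BC}, \eqref{IC} globally in time for large data.

\subsection{Literature review}
For the Cahn-Hilliard equation with degenerate mobility, Elliott-Garcke \cite{EG} constructed weak solutions under the condition $\dn\phi=0$. Their compactness comes from an entropy estimate of the kind introduced by Bernis-Friedman \cite{BF} for thin films. Boyer \cite{Bo} treated the coupling with a flow. Abels-Depner-Garcke \cite{ADG} obtained global weak solutions of \eqref{NSCH} with mobility $1-\phi^2$ and unmatched densities, under the conditions $\bu=0$ and $\dn\phi=0$. These conditions exclude slip and freeze the contact angle at $\pi/2$. Recent extensions of the degenerate theory, such as \cite{CGR,GKS}, concern other bulk energies and have no wall dynamics.

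The analysis of flows with moving contact lines has developed under the opposite hypothesis, that $m$ is bounded below by a positive constant. Gal-Grasselli-Miranville \cite{GGM} obtained global energy solutions for matched densities, and Gal-Grasselli-Wu \cite{GGW} obtained global weak solutions for unmatched densities. Both papers add a surface diffusion term $-\Delta_{\boldsymbol\tau}\phi$ to $\cL$. Models with a Cahn-Hilliard equation on the wall were studied by Giorgini-Knopf \cite{GK} and, for variable non-degenerate mobilities, by Stange \cite{St}. We refer to \cite{Wu} for a survey. Miranville-Zelik \cite{MZ} showed that, with a singular potential, a dynamic boundary condition can be lost where $\phi=\pm1$, even for constant mobility.

Less is known without surface diffusion. Chen-Wang-Xu \cite{CWX} solved the problem without flow, and Guo-Wang-Xu-Zhang \cite{GWXZ} analyzed a numerical scheme for a no-slip flow. Ding-Li-Lin-Yan \cite{DLLY} proved local strong well-posedness for the full conditions \eqref{BC} in a 2D channel, with constant mobility, matched densities and a polynomial potential. Like them, we use the damping of the relaxation condition in place of surface diffusion.

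We have found no existence theorem in the literature for a moving contact line flow with degenerate mobility, with or without surface diffusion.

\subsection{Main result}
Let $y=y(x)$ be the distance from $x$ to $\Gamma$. We write
\[
Q_T=\Omega\times(0,T),\qquad \Sigma_T=\Gamma\times(0,T),\qquad \Omega_r=\{x\in\Omega:y<r\},\qquad \Omega_{r,T}=\Omega_r\times(0,T).
\]
Function spaces are over $\Omega$ unless stated otherwise, and we omit the usual measures from integrals. Let $\mathcal V$ be the space of fields $\bv\in C^\infty(\overline\Omega;\mathbb R^d)$ with $\dv\bv=0$ and $\bv\cdot\bn=0$. Let $L^2_\sigma$ be its closure in $L^2$, and let $V=H^1\cap L^2_\sigma$. Put
\begin{align*}
\mathcal A(\phi)[\bu,\bv]&=\int_\Omega2\nu(\phi)\mathbb D\bu:\mathbb D\bv+\int_\Gamma\beta(\phi)\bu\cdot\bv,\\
\mathcal K(\phi)[\bv]&=\int_\Omega\nabla\phi\otimes\nabla\phi:\nabla\bv-\int_\Gamma\gamma(\phi)\dv_\Gamma\bv,\\
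\mathcal E(\bu,\phi)&=\int_\Omega\Big(\frac12\rho|\bu|^2+\frac12|\nabla\phi|^2+F(\phi)\Big)+\int_\Gamma\gamma(\phi).
\end{align*}
For smooth $\phi$ and $\bv\in\mathcal V$, integration by parts gives
\[
\mathcal K(\phi)[\bv]=-\int_\Omega\dv(\nabla\phi\otimes\nabla\phi)\cdot\bv+\int_\Gamma\cL\,\nt\phi\cdot\bv .
\]
Thus $\mathcal K$ contains both the capillary force and the wall stress in the GNBC.

\begin{theorem}\label{TH}
Assume \eqref{mF} and \eqref{ass}. Let $\bu_0\in L^2_\sigma$ and $\phi_0\in H^1$ with $|\phi_0|\le1$. Then there are $\bu,\phi,\bJ$ on $\Omega\times(0,\infty)$ with the following properties for every $T>0$, where $\psi=\phi|_\Gamma$.

{\rm(i)} We have $|\phi|\le1$, $\phi(0)=\phi_0$, and
\begin{gather*}
\bu\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;V),\qquad \phi\in L^\infty(0,T;H^1)\cap C([0,T];L^2),\\
\sqrt y\,\nabla^2\phi\in L^2(Q_T),\qquad \bJ\in L^2(Q_T),\qquad \psi\in L^2(0,T;H^1(\Gamma)),\qquad\psi_t\in L^1(\Sigma_T).
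\end{gather*}

{\rm(ii)} For all $\bv\in\mathcal V$, $\chi\in H^1$, ${\bf g}\in C_c^\infty(Q_T;\mathbb R^d)$ and a.e. $t$,
\begin{align}
\int_\Omega\big(\rho\bu(t)-\rho(\phi_0)\bu_0\big)\cdot\bv&=\int_0^t\Big(\int_\Omega\big((\rho\bu+\rho_*\bJ)\cdot\nabla\big)\bv\cdot\bu-\mathcal A(\phi)[\bu,\bv]+\mathcal K(\phi)[\bv]\Big),\label{W1}\\
\int_\Omega(\phi(t)-\phi_0)\chi&=\int_{Q_t}(\phi\bu+\bJ)\cdot\nabla\chi,\label{W2}\\
\int_{Q_T}\bJ\cdot{\bf g}&=-\int_{Q_T}\Delta\phi\,\dv(m(\phi){\bf g})-\int_{Q_T}\big(\theta+m(\phi)W''(\phi)\big)\nabla\phi\cdot{\bf g}.\label{W3}
\end{align}

{\rm(iii)} The normal derivative exists on the whole wall: as $r\to0$, the quotients
\begin{equation}\label{qr}
q_r(x',t)=\frac{\psi(x',t)-\phi(x'-r\bn(x'),t)}{r},\qquad x'\in\Gamma,
\end{equation}
converge weakly in $L^2(\Sigma_T)$ to a function $\dn\phi$. With $\cL=\dn\phi+\gamma'(\psi)$,
\begin{equation}\label{W4}
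\psi_t+\bu\cdot\nt\psi=-\cL\qquad\text{a.e. on }\Sigma_T.
\end{equation}

{\rm(iv)} For a.e. $t$, with the convention $0/0=0$,
\begin{equation}\label{W5}
\mathcal E(\bu(t),\phi(t))+\int_0^t\Big(\mathcal A(\phi)[\bu,\bu]+\int_\Omega\frac{|\bJ|^2}{m(\phi)}+\int_\Gamma\cL^2\Big)\le\mathcal E(\bu_0,\phi_0).
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{W3} is the formulation of $\eqref{NSCH}_4$ used in \cite{EG,ADG}. Theorem \ref{TH} carries the existence theory of \cite{ADG} over to moving contact lines. In comparison with \cite{GGM,GGW}, the mobility degenerates and there is no surface diffusion.
\end{remark}

\begin{remark}
The condition $\gamma'(\pm1)=0$ is necessary for the theorem to hold for all data. If $\phi_0\equiv\pm1$, then \eqref{W2} with $\chi=1$ and the bound $|\phi|\le1$ force $\phi\equiv\pm1$. In that case \eqref{W4} reads $\gamma'(\pm1)=0$.
\end{remark}

\begin{remark}
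We make no claim of uniqueness, which is a known difficulty even for the degenerate Cahn-Hilliard equation alone \cite{Wu}. The proof of {\rm(iii)} uses both $\theta>0$ and the linear vanishing of $m$.
\end{remark}

Section \ref{sec:2} explains the method and collects some elementary facts. Section \ref{sec:3} contains the estimates near the wall. In Section \ref{sec:4} we build approximate solutions to which these estimates apply, and in Section \ref{sec:5} we pass to the limit.

\section{Key ideas of proof and some preliminaries}\label{sec:2}
\subsection{Key ideas of proof}
Take $\bu=0$ and $F=0$ for a moment. The entropy identity is then
\[
\frac{\rm d}{{\rm d}t}\int_\Omega G(\phi)+\int_\Omega|\Delta\phi|^2=-\int_\Gamma\mu\,\dn\phi .
\]
Its right side vanishes in \cite{EG,ADG}. Here it cannot be estimated, because the bound on $\sqrt m\,\nabla\mu$ gives no trace of $\mu$ where $m=0$.

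The first ingredient is the wall dissipation in the classical energy law. As observed in \cite{DLLY}, the same material derivative appears in $\eqref{NSCH}_3$ and in the relaxation condition, so taking the trace of the bulk equation gives
\begin{equation}\label{key}
\dv\bJ=\cL\qquad\text{on }\Gamma .
\end{equation}
Pairing $\dv\bJ$ with $\Delta\phi$ therefore produces the damping term $\|\dn\phi\|^2_{L^2(\Gamma)}$. At the lowest order, the one used here, this is the wall dissipation. The point of \cite{DLLY} is that this damping can take the place of surface diffusion, provided that the approximation preserves \eqref{key}. Our scheme preserves it by using a single discrete material derivative in $\overline\Omega$.

The second ingredient turns this damping into an entropy estimate. We weight the entropy by a function that equals $y$ to first order at $\Gamma$. The trace of $\mu$ disappears, and a Rellich identity replaces it by $\frac12\int_\Gamma(|\nt\phi|^2-|\dn\phi|^2)$. The only term of bad sign is the damped one, and the good term supplies the tangential regularity.

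The third ingredient concerns the set where $\psi=1$. There the material derivative vanishes, so \eqref{W4} requires $h=1-\phi$ to have zero normal slope. This does not follow from weak convergence, because $\Delta h$ may concentrate at the wall. For example, the profiles $(\varepsilon-y)_+^2/\varepsilon$ obey the weighted bounds, have slope $-2$ at the wall, and tend to zero. We remove such layers by multiplying $h$ by a cut-off function of $\Delta h$. Thanks to the logarithmic potential, the truncated gradient has divergence bounded above. An integral version of Hopf's lemma then shows that the layers are negligible wherever the limit has positive slope. A positive slope would thus give $\cL>0$, which is impossible on this set.

\subsection{Some preliminaries}
Fix $r_0\in(0,1)$ such that $(x',y)\mapsto x'-y\bn(x')$ is a diffeomorphism from $\Gamma\times[0,2r_0]$ onto $\overline{\Omega}_{2r_0}$. In these coordinates ${\rm d}x=(1+O(y))\,{\rm d}S\,{\rm d}y$, and $\partial_y=-\dn$ on $\Gamma$. Functions on $\Gamma$ are extended as constants along the normals. From now on $0<r\le r_0$, and
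\[
\eta_r=(1-y/r)_+,\qquad \zeta_r=\int_0^y(1-s/r)_+\,{\rm d}s .
\]
Then $\zeta_r\in W^{2,\infty}$, $|\nabla\zeta_r|\le1$ and $\frac12\min(y,r)\le\zeta_r\le r$. On $\Gamma$ we have $\zeta_r=0$ and $\nabla\zeta_r=-\bn$. Moreover,
\begin{equation}\label{lapz}
-\Delta\zeta_r=r^{-1}\one_{\Omega_r}-\eta_r\Delta y .
\end{equation}

The next lemma combines Bochner's formula with Rellich's identity \cite{Re}. Entropy estimates with spatial weights are familiar in thin film theory, see \cite{BDGG}.

\begin{lemma}\label{L-Rel}
Let $\phi\in H^2$ with $\Delta\phi\in H^1$, and put $I_r(\phi)=-\int_\Omega\zeta_r\nabla\Delta\phi\cdot\nabla\phi$. Then
\begin{align}
I_r(\phi)&=\int_\Omega\Big(\zeta_r|\Delta\phi|^2+\frac12\Delta\zeta_r|\nabla\phi|^2-\nabla^2\zeta_r:\nabla\phi\otimes\nabla\phi\Big)+\frac12\int_\Gamma\big(|\nt\phi|^2-|\dn\phi|^2\big),\label{R1}\\
I_r(\phi)&=\int_\Omega\Big(\zeta_r|\nabla^2\phi|^2-\frac12\Delta\zeta_r|\nabla\phi|^2\Big)-\frac12\int_\Gamma|\nabla\phi|^2.\label{R2}
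\end{align}
\end{lemma}
\begin{proof}[\bf Proof]
Integration by parts gives $I_r(\phi)=\int_\Omega(\zeta_r|\Delta\phi|^2+\Delta\phi\,\nabla\zeta_r\cdot\nabla\phi)$. This expression and the two right sides are continuous on $H^2$, so we may assume that $\phi$ is smooth. For \eqref{R1}, apply the divergence theorem to $(\nabla\zeta_r\cdot\nabla\phi)\nabla\phi-\frac12|\nabla\phi|^2\nabla\zeta_r$. For \eqref{R2}, write $-\nabla\Delta\phi\cdot\nabla\phi=|\nabla^2\phi|^2-\frac12\Delta|\nabla\phi|^2$ and use Green's formula.
\end{proof}

For $0<\delta<1$ and $s\in\mathbb R$ define
\[
m_\delta=m+\delta,\qquad G_\delta''=\frac1{m_\delta},\quad G_\delta(0)=G_\delta'(0)=0,\qquad e(s)=(|s|-1)_+,\qquad B_\delta=\theta G_\delta+\frac{e^2}{2\delta^8}.
\]
The function $B_\delta$ is even and convex, and $B_\delta'$ is Lipschitz and piecewise $C^1$. We have $B_\delta''\ge\theta/m_\delta$, with equality on $(-1,1)$. On $[-1,1]$, $G_\delta$ increases uniformly to $G$ as $\delta\downarrow0$.

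\begin{lemma}\label{L-pen}
If $\|\phi\|_{H^1}^2+\int_\Omega B_\delta(\phi)\le A$, then, with $C=C(A,\Omega)$,
\[
\|e(\phi)\|_{L^2}\le C\delta^4,\qquad\|e(\phi)\|_{L^2(\Gamma)}\le C\delta^2,\qquad \|G_\delta(\phi)\|_{L^2}+\|\sqrt{m_\delta(\phi)}\,G_\delta'(\phi)\|_{L^2}\le C .
\]
\end{lemma}
\begin{proof}[\bf Proof]
The first bound is immediate. The second follows from $\|f\|_{L^2(\Gamma)}^2\le C\|f\|_{L^2}\|f\|_{H^1}$. Interpolation with $L^6$ gives $\|e(\phi)\|_{L^4}\le C\delta$. Finally, $G_\delta\le G(1)+(e+e^2)/\delta$, and since $m_\delta$ is nonincreasing in $|s|$,
\[
\sqrt{m_\delta(s)}\,|G_\delta'(s)|\le\int_0^{|s|}m_\delta^{-1/2}\le\frac\pi2+\frac{e(s)}{\sqrt\delta}.\qedhere
\]
\end{proof}

We extend $W,\gamma$ to compactly supported $C^2$ functions on $\mathbb R$, and we extend $\nu,\beta$ by constants. Korn's inequality $\|\bv\|_{H^1}\le C(\|\mathbb D\bv\|_{L^2}+\|\bv\|_{L^2(\Gamma)})$ gives $\mathcal A(\phi)[\bv,\bv]\ge c\|\bv\|_{H^1}^2$.

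\section{A priori estimates}\label{sec:3}
We isolate here the estimates that do not depend on the details of the approximation. Fix $T>0$ and $\delta\in(0,1)$. Let $\phi\in L^\infty(0,T;H^2)$ with $\Delta\phi\in L^\infty(0,T;H^1)$, and define
\begin{equation}\label{f}
{\bf f}=-\nabla\Delta\phi+B_\delta''(\phi)\nabla\phi,\qquad g=m_\delta(\phi)|{\bf f}|^2 .
\end{equation}
Throughout this section we assume that
\begin{equation}\label{H}
\sup_{0<t<T}\|\nabla\phi\|_{L^2}^2\le A,\qquad\int_{Q_T}g+\int_{\Sigma_T}|\dn\phi|^2\le A,\qquad\sup_{0<r\le r_0}\int_0^TI_r(\phi)\le A .
\end{equation}
Constants $C$ depend only on $A,T,\Omega,\theta$.

\begin{proposition}\label{P1}
For $0<r\le r_0$,
\begin{gather}
\int_{Q_T}y|\nabla^2\phi|^2+\int_{\Sigma_T}|\nabla\phi|^2+\frac1r\int_{\Omega_{r,T}}|\nabla\phi|^2\le C,\label{E1}\\
\int_{\Omega_{r,T}}|\dv(m(\phi)\nabla\phi)|\le C\sqrt r.\label{E2}
\end{gather}
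\end{proposition}
\begin{proof}[\bf Proof]
{\bf Step 1. Proof of \eqref{E1}.} Integrate \eqref{R1} in time with $r=r_0$. By \eqref{H}, this bounds $\int_{\Sigma_T}|\nt\phi|^2$, and hence $\int_{\Sigma_T}|\nabla\phi|^2$. Now \eqref{R2} and \eqref{lapz} give, for every $r\le r_0$,
\[
\int_{Q_T}\zeta_r|\nabla^2\phi|^2+\frac1{2r}\int_{\Omega_{r,T}}|\nabla\phi|^2\le C .
\]
Since $y\le C\zeta_{r_0}$, \eqref{E1} follows.

{\bf Step 2. Proof of \eqref{E2}.} We have $mB_\delta''=\theta m/m_\delta\le\theta$. So \eqref{f} and \eqref{H} bound $m(\phi)\nabla\Delta\phi$ in $L^2(Q_T)$. The function $z=m(\phi)\Delta\phi$ satisfies
\[
\sqrt y\,(|z|+|\nabla z|)\le C|m(\phi)\nabla\Delta\phi|+C(1+|\nabla\phi|)\sqrt y\,|\Delta\phi|,
\]
and the right side is bounded in $L^1(Q_T)$ by \eqref{E1}. On almost every normal segment, for $y\le r_0$,
\[
|z(y)|\le\frac1{r_0}\int_{r_0}^{2r_0}|z|+\int_y^{2r_0}|\partial_yz|\le\frac C{\sqrt y}\int_0^{2r_0}\sqrt s\,\big(|z|+|\partial_yz|\big)(s)\,{\rm d}s .
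\]
Hence $\int_{\Omega_{r,T}}|z|\le C\sqrt r$. The remaining term $m'(\phi)|\nabla\phi|^2$ contributes at most $Cr$.
\end{proof}

The second proposition is our substitute for Hopf's lemma. Its proof uses a convex function of the quotient $h/y$, which is an integral form of the classical comparison with a linear barrier. The additional device is the truncation in $\Delta h$.

\begin{proposition}\label{P2}
Put $h=1-\phi$. Let $L,\alpha>0$ and $1\le\Lambda\le1/r$. There is a field $\bY\in L^\infty(0,T;W^{1,1}(\Omega_r))$ with the following properties, where $C_*$ depends only on $L,\alpha,A,T,\Omega,\theta$.

{\rm(a)} $|\bY|\le C_*(1+|\nabla h|)$. Moreover, $\bY=-\nabla h$ wherever $\Delta h\le\Lambda$ and $h\ge\frac32\alpha(y+\delta^3)$.

{\rm(b)} On $\Sigma_T$,
\[
\bY\cdot\nabla y\ge-\dn\phi-\frac{|\dn\phi|^2}{4L}-C_*\Big(\delta|\dn\phi|+(\dn\phi)_+\one_{\{h\le2\alpha\delta^2\}}\Big).
\]

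{\rm(c)} If $0\le\chi\le\eta_r\one_{\{h\le1\}}$, then $\displaystyle\int_{\Omega_{r,T}}\chi\dv\bY\ge-C_*(\Lambda r+\Lambda^{-1})$.
\end{proposition}

\begin{proof}[\bf Proof]
{\bf Step 1. Truncation.} Put $w=\Delta h$ and $B''=B_\delta''(\phi)$. By \eqref{f}, $\nabla w={\bf f}+B''\nabla h$. Young's inequality and $B''\ge\theta/m_\delta$ give
\begin{equation}\label{onesided}
\nabla w\cdot\nabla h\ge\frac12B''|\nabla h|^2-\frac g{2\theta}.
\end{equation}
For $j=1,2$ let
\[
b_j=\min\Big\{1,\Big(2-\frac w{j\Lambda}\Big)_+\Big\}.
\]
Let $b$ be any of $b_1,b_1^2,b_2$, regarded as a function of $w$. Then $0\le b\le1$, $-2/\Lambda\le b'\le0$, and $b=0$ for $w\ge4\Lambda$. By \eqref{onesided},
\begin{equation}\label{super}
\dv(b\nabla h)=bw+b'\nabla w\cdot\nabla h\le4\Lambda+\frac g{\theta\Lambda}-\frac12|b'|B''|\nabla h|^2 .
\end{equation}
Take $b=b_1$, multiply by $\eta_r$ and integrate by parts. With $S=\{\Lambda<w<2\Lambda\}$, \eqref{E1} yields
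\[
\frac1{2\Lambda}\int_S\eta_rB''|\nabla h|^2\le C(\Lambda r+\Lambda^{-1})+\int_{\Sigma_T}|\dn\phi|+\frac1r\int_{\Omega_{r,T}}|\nabla h|\le C .
\]
Where $0<h\le1$ we have $h\le m_\delta(\phi)$ and $B''=\theta/m_\delta(\phi)$, so $h|\nabla w|^2\le2g+2\theta B''|\nabla h|^2$. Consequently
\begin{equation}\label{trans}
\int_{S\cap\{0<h\le1\}}\eta_r\,h|\nabla w|^2\le C\Lambda .
\end{equation}

{\bf Step 2. Definition of $\bY$.} Let $\Phi\in C^{1,1}(\mathbb R)$ be the convex function given by
\[
\Phi(s)=1-\frac s\alpha\ \text{ for }s\le\frac\alpha2,\qquad\Phi''=\frac1{\alpha^{2}}\ \text{ on }\Big(\frac\alpha2,\frac{3\alpha}2\Big),\qquad\Phi=0\ \text{ for }s\ge\frac{3\alpha}2 .
\]
Put $\Psi=\Phi-s\Phi'$. Then $-1/\alpha\le\Phi'\le0$, $0\le\Psi\le1$ and $\Psi(0)=1$. Define
\[
s=\frac{b_1^2h}{y+\delta^3},\qquad\bY=L\big(\Phi'(s)\,b_1^2\nabla h+\Psi(s)\nabla y\big)-b_2\nabla h .
\]
Since $w\in H^1$ and $h\in H^2\subset L^\infty$, we have $s\in H^1(\Omega_r)$ and $\bY\in W^{1,1}(\Omega_r)$ at almost every time. Property (a) is clear from the definition.

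{\bf Step 3. Values on the wall.} Write $\ell=\dn\phi=\partial_yh$ on $\Gamma$. Where $w>2\Lambda$ we have $b_1=0$ and $s=0$, so
\[
\bY\cdot\nabla y=L-b_2\ell\ge-\ell+L-|\ell|\ge-\ell-\frac{\ell^2}{4L}.
\]
Where $w\le2\Lambda$ we have $b_2=1$, so
\[
\bY\cdot\nabla y\ge-\ell-\frac L\alpha\,b_1^2\,\ell_+\one_{\{s<3\alpha/2\}} .
\]
The inequality $s<3\alpha/2$ on $\Gamma$ implies that $b_1^2\le\delta$ or $h\le2\alpha\delta^2$. This proves (b).

{\bf Step 4. The divergence.} Put ${\bf U}_1=b_1^2\nabla h-s\nabla y$ and ${\bf U}_2=h\nabla(b_1^2)$. Then $(y+\delta^3)\nabla s={\bf U}_1+{\bf U}_2$. Since $\Psi'=-s\Phi''$,
\[
\dv\bY=L\Phi'(s)\dv(b_1^2\nabla h)-\dv(b_2\nabla h)+L\Psi(s)\Delta y+L\Phi''(s)\frac{({\bf U}_1+{\bf U}_2)\cdot{\bf U}_1}{y+\delta^3}.
\]
By \eqref{super}, the first three terms are bounded below by $-C_*(\Lambda+g/\Lambda)$. For the last one, use
\[
({\bf U}_1+{\bf U}_2)\cdot{\bf U}_1\ge-\tfrac14|{\bf U}_2|^2=-\Lambda^{-2}h^2b_1^2|\nabla w|^2\one_S .
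\]
Where $\Phi''(s)\ne0$ we have $h>0$ and $b_1^2h\le\frac32\alpha(y+\delta^3)$. Therefore
\[
\dv\bY\ge-C_*\Big(\Lambda+\frac g\Lambda+\frac{h|\nabla w|^2}{\Lambda^2}\one_{S\cap\{h>0\}}\Big).
\]
Now (c) follows from \eqref{H} and \eqref{trans}.
\end{proof}

\section{Construction of approximate solutions}\label{sec:4}
\subsection{The $\delta$-approximate problem}
Choose finite-dimensional spaces $V_1\subset V_2\subset\cdots\subset\mathcal V$ whose union is dense in $\mathcal V$ for the $C^1(\overline\Omega)$ norm. Fix $N$, a time step $\delta\in(0,1)$, and $\kappa=1+\sup|W''|+\sup|\gamma''|$. The scheme combines the method of characteristics \cite{Pi} with a convex splitting of the energy \cite{Ey}.

Let $\phi^0=\phi_0$, and let $\bu^0$ be the $L^2$ projection of $\bu_0$ onto $V_N$. Given $(\bu^k,\phi^k)\in V_N\times H^1$, we proceed in three stages.

First, let $X_k$ be the flow of the field $\bu^k$ at time $\delta$. It is a volume-preserving diffeomorphism of $\overline\Omega$ that maps $\Gamma$ onto itself. Put $\hat\phi=\hat\phi^k=\phi^k\circ X_k^{-1}$.

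Second, we find $(\phi,\mu,\bJ)=(\phi^{k+1},\mu^{k+1},\bJ^{k+1})$ from
\begin{equation}\label{A-CH}
\begin{cases}
\dot\phi+\dv\bJ=0,\qquad\bJ=-m_\delta(\phi)\nabla\mu&\text{in }\Omega,\\
\mu=-\Delta\phi+B_\delta'(\phi)+R&\text{in }\Omega,\\
\bJ\cdot\bn=0,\qquad\dn\phi+\gamma'(\hat\phi)+\kappa(\phi-\hat\phi)=-\dot\phi&\text{on }\Gamma,
\end{cases}
\end{equation}
where
\[
\dot\phi=\dot\phi^{k+1}=\frac{\phi-\hat\phi}\delta,\qquad R=W'(\hat\phi)+\kappa(\phi-\hat\phi).
\]
The equations for $\dv\bJ$ and $\bJ\cdot\bn$ mean that $\int_\Omega\dot\phi\chi=\int_\Omega\bJ\cdot\nabla\chi$ for all $\chi\in H^1$. The same function $\dot\phi\in H^1$ appears in the bulk and on the wall. This is the discrete form of \eqref{key}.

Third, let $\rho^k=\bar\rho+\rho_*\max\{-1,\min\{1,\phi^k\}\}$ and $\bM^k=\rho^k\bu^k+\rho_*\bJ^{k+1}$. We find $\bu=\bu^{k+1}\in V_N$ such that, for all $\bv\in V_N$,
\begin{multline}\label{A-NS}
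\int_\Omega\frac{\frac12(\rho^{k+1}+\rho^k)\bu-\rho^k\bu^k}\delta\cdot\bv+\frac12\int_\Omega\big[(\bM^k\cdot\nabla)\bu\cdot\bv-(\bM^k\cdot\nabla)\bv\cdot\bu\big]\\
+\mathcal A(\phi^k)[\bu,\bv]=\mathcal K(\phi^k)[\bv].
\end{multline}

\subsection{Solvability of the problem \eqref{A-CH}, \eqref{A-NS}}
\begin{lemma}\label{L-solv}
Problem \eqref{A-CH} has a solution with $\phi\in H^2$ and $\mu,\Delta\phi\in H^1$. Problem \eqref{A-NS} then has a unique solution.
\end{lemma}
\begin{proof}[\bf Proof]
Fix $\bar\phi\in L^2$. For $f\in L^2$ of mean zero, let $\|f\|_{\bar\phi}^2=\int_\Omega m_\delta(\bar\phi)|\nabla z_f|^2$, where $z_f$ solves the homogeneous Neumann problem for $-\dv(m_\delta(\bar\phi)\nabla z_f)=f$. On $\{\phi\in H^1:\int_\Omega\phi=\int_\Omega\hat\phi\}$ consider the functional
\begin{multline*}
\frac{\|\phi-\hat\phi\|_{\bar\phi}^2}{2\delta}+\int_\Omega\Big(\frac12|\nabla\phi|^2+B_\delta(\phi)+W'(\hat\phi)\phi+\frac\kappa2(\phi-\hat\phi)^2\Big)\\
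+\int_\Gamma\Big(\gamma'(\hat\phi)\phi+\frac{\kappa+\delta^{-1}}2(\phi-\hat\phi)^2\Big).
\end{multline*}
It is continuous, coercive and strictly convex. Its Euler-Lagrange equation is the weak form of \eqref{A-CH} with $m_\delta(\bar\phi)$ in place of $m_\delta(\phi)$, where $\mu=-z_{\dot\phi}$ up to a constant. That problem is therefore uniquely solvable.

Comparison with $\hat\phi$ bounds $\phi$ in $H^1$ independently of $\bar\phi$, and the equations then bound $\mu$ in $H^1$. If $\bar\phi_j\to\bar\phi$ in $L^2$, every weak limit of the corresponding solutions solves the problem for $\bar\phi$. So the map $\bar\phi\mapsto\phi$ is continuous on $L^2$ with relatively compact range, and Schauder's theorem gives a fixed point.

The Neumann datum of $\phi$ lies in $H^{1/2}(\Gamma)$. Hence $\phi\in H^2$ and $\Delta\phi=B_\delta'(\phi)+R-\mu\in H^1$. Finally, \eqref{A-NS} is a finite linear system with a coercive bilinear form.
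\end{proof}

\subsection{Uniform $\delta$-independent estimates}
Below, $C$ depends only on the data, and $K_N$ may depend also on $V_N$. Neither depends on $\delta$ or $k$. Only finitely many constants $K_N$ occur. We choose $\delta=\delta_N\le1/N$, with $1/\delta$ an integer, so small that all of them satisfy
\begin{equation}\label{choice}
K_N\delta\le N^{-2}.
\end{equation}
For $t\in(k\delta,(k+1)\delta]$ and $t\le N$, let $\bu_N,\phi_N,\rho_N,\mu_N,\bJ_N,\dot\phi_N$ denote the values with index $k+1$. Let $\bu_N^-,\phi_N^-,\rho_N^-,\hat\phi_N$ denote those with index $k$, and let $R_N$ be the corresponding function $R$. Put
\begin{gather*}
\mathcal F(\phi)=\int_\Omega\Big(\frac12|\nabla\phi|^2+B_\delta(\phi)+W(\phi)\Big)+\int_\Gamma\gamma(\phi),\qquad\mathcal E^k=\frac12\int_\Omega\rho^k|\bu^k|^2+\mathcal F(\phi^k),\\
\mathcal D^{k+1}=\mathcal A(\phi^k)[\bu^{k+1},\bu^{k+1}]+\int_\Omega m_\delta(\phi^{k+1})|\nabla\mu^{k+1}|^2+\int_\Gamma|\dot\phi^{k+1}|^2 .
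\end{gather*}
As $N\to\infty$, we have $\mathcal E^0\to\mathcal E(\bu_0,\phi_0)$.

\begin{proposition}\label{P3}
There is $c>0$ such that, for $j\delta\le N$,
\begin{equation}\label{dE}
\mathcal E^j+\sum_{k<j}\Big(\delta\mathcal D^{k+1}+c\|\bu^{k+1}-\bu^k\|_{L^2}^2+c\|\phi^{k+1}-\hat\phi^k\|_{H^1}^2\Big)\le\mathcal E^0+\frac1N .
\end{equation}
For every integer $T\le N$, the function $\phi_N$ satisfies \eqref{H} with a constant $A$ that depends only on $T$ and the data.
\end{proposition}

\begin{proof}[\bf Proof]
{\bf Step 1. Basic energy.} We argue by induction, assuming $\mathcal E^k\le\mathcal E^0+1$. Then $\|\phi^k\|_{H^1}+\|\bu^k\|_{L^2}\le C$ and $\|\bu^k\|_{C^2}\le K_N$. The differential of $X_k$ and its Jacobian on $\Gamma$ satisfy
\begin{equation}\label{flow}
DX_k=I+\delta\nabla\bu^k+O(K_N\delta^2),\qquad\operatorname{Jac}_\Gamma X_k=1+\delta\dv_\Gamma\bu^k+O(K_N\delta^2).
\end{equation}
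A change of variables gives $\|\hat\phi^k\|_{H^1}\le C$ and
\begin{equation}\label{e1}
\mathcal F(\hat\phi^k)=\mathcal F(\phi^k)-\delta\mathcal K(\phi^k)[\bu^k]+O(K_N\delta^2).
\end{equation}
Multiply the equation for $\mu$ in \eqref{A-CH} by $\phi-\hat\phi=\delta\dot\phi$. The bulk equation gives $\int_\Omega\mu\dot\phi=-\int_\Omega m_\delta|\nabla\mu|^2$, and the wall equation produces the damping $\int_\Gamma\dot\phi^2$. By the convexity of $B_\delta$ and the choice of $\kappa$,
\begin{equation}\label{e2}
\mathcal F(\phi)-\mathcal F(\hat\phi)+\frac12\|\phi-\hat\phi\|_{H^1}^2+\delta\int_\Omega m_\delta(\phi)|\nabla\mu|^2+\delta\int_\Gamma\dot\phi^2\le0 .
\end{equation}
Taking $\bv=\delta\bu^{k+1}$ in \eqref{A-NS} yields
\begin{multline}\label{e3}
\frac12\int_\Omega\Big(\rho^{k+1}|\bu^{k+1}|^2-\rho^k|\bu^k|^2+\rho^k|\bu^{k+1}-\bu^k|^2\Big)\\
+\delta\mathcal A(\phi^k)[\bu^{k+1},\bu^{k+1}]=\delta\mathcal K(\phi^k)[\bu^{k+1}].
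\end{multline}
Since all norms on $V_N$ are equivalent,
\[
\delta\mathcal K(\phi^k)[\bu^{k+1}-\bu^k]\le\frac14\int_\Omega\rho^k|\bu^{k+1}-\bu^k|^2+K_N\delta^2 .
\]
Add \eqref{e1}--\eqref{e3} and sum over at most $N/\delta$ steps. By \eqref{choice} the total error is at most $1/N$. This proves \eqref{dE} and closes the induction. In particular, Lemma \ref{L-pen} applies uniformly to all $\phi^k$ and $\hat\phi^k$.

For $\phi=\phi_N$, the field \eqref{f} is ${\bf f}=\nabla\mu_N-\nabla R_N$, and $\|\nabla R_N\|_{L^2}\le C$. Moreover,
\begin{equation}\label{ellN}
\dn\phi_N=-(1+\kappa\delta)\dot\phi_N-\gamma'(\hat\phi_N).
\end{equation}
So \eqref{dE} gives the first two bounds in \eqref{H}.

{\bf Step 2. Weighted entropy.} Test the first equation of \eqref{A-CH} with $\zeta_rG_\delta'(\phi)\in H^1$. By convexity and $m_\delta G_\delta''=1$,
\[
\frac1\delta\int_\Omega\zeta_r\big(G_\delta(\phi)-G_\delta(\hat\phi)\big)+\int_\Omega\zeta_r\nabla\mu\cdot\nabla\phi\le-\int_\Omega m_\delta G_\delta'(\phi)\nabla\mu\cdot\nabla\zeta_r .
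\]
By Lemma \ref{L-pen}, the right side is at most $C(\mathcal D^{k+1})^{1/2}$. Since $B_\delta''\ge0$, the second term on the left is at least $I_r(\phi)-C$. The flow preserves volume and $|\nabla\zeta_r|\le1$, so $\|\zeta_r\circ X_k-\zeta_r\|_{L^2}\le\delta\|\bu^k\|_{L^2}$. Using Lemma \ref{L-pen} again,
\[
\int_\Omega\zeta_rG_\delta(\hat\phi)=\int_\Omega(\zeta_r\circ X_k)G_\delta(\phi^k)\le\int_\Omega\zeta_rG_\delta(\phi^k)+C\delta .
\]
We sum over $k<T/\delta$ and use $G_\delta\ge0$ and $G_\delta(\phi_0)\le G(1)$. This gives $\int_0^TI_r(\phi_N)\le C(1+T)$, uniformly in $r$.
\end{proof}

\begin{lemma}\label{L-cons}
Let $\chi\in C^2(\overline\Omega)$, $\bv\in V_N$ and $(k+1)\delta\le N$. Up to errors $O(K_N\delta\|\chi\|_{C^2})$ in the first two identities, and $O(K_N\delta\|\bv\|_{C^2})$ in the third,
\begin{align}
\int_\Omega\frac{\phi^{k+1}-\phi^k}\delta\chi&=\int_\Omega(\phi^k\bu^k+\bJ^{k+1})\cdot\nabla\chi,\label{c1}\\
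\int_\Gamma\frac{\phi^{k+1}-\phi^k}\delta\chi&=\int_\Gamma\dot\phi^{k+1}\chi+\int_\Gamma\phi^k\dv_\Gamma(\chi\bu^k),\label{c2}\\
\int_\Omega\frac{\rho^{k+1}\bu^{k+1}-\rho^k\bu^k}\delta\cdot\bv&=\int_\Omega(\bM^k\cdot\nabla)\bv\cdot\bu^{k+1}-\mathcal A(\phi^k)[\bu^{k+1},\bv]+\mathcal K(\phi^k)[\bv].\label{c3}
\end{align}
\end{lemma}
\begin{proof}[\bf Proof]
Write $\phi^{k+1}-\phi^k=\delta\dot\phi^{k+1}+(\hat\phi^k-\phi^k)$ and change variables by $X_k$ in the term containing $\hat\phi^k$. Then \eqref{c1} and \eqref{c2} follow from \eqref{flow} and the expansion $\chi\circ X_k=\chi+\delta\bu^k\cdot\nabla\chi+O(K_N\delta^2\|\chi\|_{C^2})$.

Rearranging \eqref{A-NS} shows that the error in \eqref{c3} equals
\[
\frac12\int_\Omega\Big(\frac{\rho^{k+1}-\rho^k}\delta\,\chi-\bM^k\cdot\nabla\chi\Big),\qquad\text{where now }\chi=\bu^{k+1}\cdot\bv .
\]
Here $\|\chi\|_{C^2}\le K_N\|\bv\|_{C^2}$ and $\int_\Omega\bu^k\cdot\nabla\chi=0$. By Lemma \ref{L-pen}, $\|\rho^j-\bar\rho-\rho_*\phi^j\|_{L^2}\le C\delta^4$ for $j=k,k+1$. The claim now follows from \eqref{c1}.
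\end{proof}

\section{Proof of Theorem \ref{TH}}\label{sec:5}
We let $N\to\infty$ along subsequences, which we do not relabel. By a diagonal argument it suffices to work with a fixed integer $T$, on which constants may now depend. Propositions \ref{P1} and \ref{P2} apply to $\phi_N$ uniformly in $N$.

{\bf Step 1. Compactness.} By \eqref{c1} and \eqref{dE}, for $\chi\in C^2(\overline\Omega)$,
\[
\Big|\int_\Omega(\phi_N(t)-\phi_N(t'))\chi\Big|\le C_\chi(|t-t'|+\delta)^{1/2}.
\]
The functions $\phi_N(t)$ are bounded in $H^1$. The Arzel\`a-Ascoli argument therefore gives $\phi_N\to\phi$ in $L^\infty(0,T;L^2)$, with $\phi\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$ and $\phi(0)=\phi_0$. Lemma \ref{L-pen} gives $|\phi|\le1$.

By \eqref{E1} and interpolation, $\nabla\phi_N$ converges in $L^2$ on $\{y>r\}\times(0,T)$ for each $r$. Its squared $L^2$ norm on $\Omega_{r,T}$ is at most $Cr$. Using also \eqref{dE} and the continuity of time translations, we obtain
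\begin{equation}\label{strong}
\phi_N,\ \phi_N^-,\ \hat\phi_N\to\phi\qquad\text{in }L^2(0,T;H^1).
\end{equation}
The traces converge to $\psi$ in $L^2(0,T;H^{1/2}(\Gamma))$. We may assume that these functions and their traces also converge almost everywhere. The bounds \eqref{E1} pass to the limit in the form
\begin{equation}\label{limb}
\sqrt y\,\nabla^2\phi\in L^2(Q_T),\qquad\psi\in L^2(0,T;H^1(\Gamma)),\qquad\int_{\Omega_{r,T}}|\nabla\phi|^2\le Cr .
\end{equation}

Note that $\delta\|\bu^0\|^2_{H^1}\le K_N\delta\le1$. By \eqref{dE}, we may assume that $\bu_N$ and $\bu_N^-$ converge to the same limit $\bu$, weakly in $L^2(0,T;V)$ and weakly-$*$ in $L^\infty(0,T;L^2)$. We may also assume that
\[
-\sqrt{m_\delta(\phi_N)}\,\nabla\mu_N\rightharpoonup\hat\bJ\ \text{ in }L^2(Q_T),\qquad-\dot\phi_N\rightharpoonup\cL_\infty\ \text{ in }L^2(\Sigma_T).
\]
Then $\bJ_N\rightharpoonup\bJ:=\sqrt{m(\phi)}\,\hat\bJ$ in $L^2(Q_T)$, and \eqref{ellN} gives
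\begin{equation}\label{ell}
\dn\phi_N\rightharpoonup\ell:=\cL_\infty-\gamma'(\psi)\qquad\text{in }L^2(\Sigma_T).
\end{equation}

For the velocity we use the argument of Lions \cite{Li} for variable densities. For fixed $\bv\in\bigcup_jV_j$, the right side of \eqref{c3} is bounded in $L^2(0,T)$. Hence $\int_\Omega\rho_N\bu_N\cdot\bv$ converges uniformly on $[0,T]$ along a subsequence. The embedding $L^2_\sigma\subset V'$ is compact, so $\rho_N\bu_N\to\rho\bu$ in $L^2(0,T;V')$. Pairing with $\bu_N$ gives $\int_{Q_T}\rho_N|\bu_N|^2\to\int_{Q_T}\rho|\bu|^2$. Since $\rho_N\to\rho$ almost everywhere, with uniform positive upper and lower bounds,
\begin{equation}\label{strongu}
\bu_N\to\bu\qquad\text{in }L^2(Q_T).
\end{equation}

{\bf Step 2. The bulk equations and the energy.} Sum \eqref{c1} and \eqref{c3} in time. By \eqref{choice}, \eqref{strong} and \eqref{strongu}, we can pass to the limit in every term. This gives \eqref{W2} and \eqref{W1}, first for $\chi\in C^2(\overline\Omega)$ and $\bv\in\bigcup_jV_j$, and then in general by density.

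For \eqref{W3}, note that $|\bJ_N+m(\phi_N)\nabla\mu_N|\le\sqrt\delta\,\sqrt{m_\delta(\phi_N)}\,|\nabla\mu_N|$, which tends to zero in $L^2(Q_T)$. Also
\[
-m(\phi_N)\nabla\mu_N=m(\phi_N)\nabla\Delta\phi_N-\theta\frac{m(\phi_N)}{m_\delta(\phi_N)}\nabla\phi_N-m(\phi_N)\nabla R_N .
\]
We have $\nabla\phi=0$ almost everywhere on $\{|\phi|=1\}$. Together with \eqref{strong}, this gives the following convergences in $L^2(Q_T)$:
\[
\frac{m(\phi_N)}{m_\delta(\phi_N)}\nabla\phi_N\to\nabla\phi,\qquad\nabla m(\phi_N)\to\nabla m(\phi),\qquad\nabla R_N\to W''(\phi)\nabla\phi .
\]
By \eqref{E1}, $\Delta\phi_N\rightharpoonup\Delta\phi$ in $L^2$ away from the wall. Test with ${\bf g}$ and integrate by parts in the term containing $\nabla\Delta\phi_N$. In the limit we obtain \eqref{W3}.

Finally, $B_\delta(s)\ge\theta G_\delta(\min\{|s|,1\})$ and $|\bJ|^2/m(\phi)\le|\hat\bJ|^2$. Lower semicontinuity in \eqref{dE} gives \eqref{W5} with $\cL_\infty$ in place of $\cL$.

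{\bf Step 3. Evolution of the trace.} In \eqref{c2}, $\phi_N^-$ converges strongly in $L^2(0,T;H^{1/2}(\Gamma))$, while $\dv_\Gamma(\chi\bu_N^-)$ converges weakly in $L^2(0,T;H^{-1/2}(\Gamma))$. We pass to the limit and integrate by parts on $\Gamma$, using \eqref{limb}. The result is
\begin{equation}\label{wall}
\psi_t+\bu\cdot\nt\psi=-\cL_\infty .
\end{equation}
In particular $\psi\in W^{1,1}(\Sigma_T)$, so its derivatives vanish almost everywhere on each of its level sets. Since $\gamma'(\pm1)=0$, it follows that
\begin{equation}\label{zero}
\cL_\infty=\ell=0\qquad\text{a.e. on }\{|\psi|=1\}.
\end{equation}

By \eqref{limb}, the quotients $q_r=-\frac1r\int_0^r\partial_y\phi\,{\rm d}y$ are bounded in $L^2(\Sigma_T)$. It remains to show that each weak limit point $q$ of $q_r$, as $r\to0$, equals $\ell$. Then $\dn\phi=\ell$ and $\cL=\cL_\infty$, and all assertions of the theorem follow.

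{\bf Step 4. The set $\{|\psi|<1\}$.} Let $\chi\in C^1(\Gamma\times[0,T])$. Apply the divergence theorem to $\chi\eta_rm(\phi_N)\nabla\phi_N$. By \eqref{E1} and \eqref{E2},
\[
\int_{\Sigma_T}\chi\,m(\phi_N)\dn\phi_N=-\frac1r\int_{\Omega_{r,T}}\chi\,m(\phi_N)\partial_y\phi_N+O(\sqrt r),
\]
uniformly in $N$. Let $N\to\infty$ and integrate along the normals. We obtain
\[
\int_{\Sigma_T}\chi\,m(\psi)\ell=\int_{\Sigma_T}\chi\,q_r\int_0^1m(\psi-srq_r)\,{\rm d}s+O(\sqrt r).
\]
As $r\to0$, the inner integral tends to $m(\psi)$ in $L^2(\Sigma_T)$. Hence $q=\ell$ almost everywhere on $\{|\psi|<1\}$.

{\bf Step 5. An inequality near the pure phase.} Put $h_N=1-\phi_N$ and $h=1-\phi$. We first claim that, for every $\alpha>0$,
\begin{equation}\label{sign}
(\dn\phi_N)_+\one_{\{h_N\le2\alpha\delta^2\}}\to0\qquad\text{in }L^2(\Sigma_T).
\end{equation}
On the indicated set,
\[
-\dot\phi_N=\frac{h_N+\hat\phi_N-1}\delta\le2\alpha\delta+\frac{e(\hat\phi_N)}\delta .
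\]
Since $\gamma'(1)=0$, we also have there
\[
|\gamma'(\hat\phi_N)|\le C|\hat\phi_N-1|\le C\big(2\alpha\delta^2+e(\phi_N)+\delta|\dot\phi_N|\big).
\]
So \eqref{sign} follows from \eqref{ellN}, \eqref{dE} and Lemma \ref{L-pen}.

Fix $L,\alpha>0$ and $0<\varepsilon<1$. Let $r\le\min\{r_0,\varepsilon\}$, and let $\bY_N$ be the field of Proposition \ref{P2} for $\phi_N$, with $\Lambda=\varepsilon/r$. Let $\omega\in L^2(0,T;H^1(\Gamma))$ with $0\le\omega\le1$, and put
\[
\xi(s)=\min\{1,(2-2s)_+\},\qquad\chi=\omega\,\eta_r\,\xi(h_N).
\]
For almost every $t$, the field $\chi\bY_N$ lies in $W^{1,1}(\Omega_r)$, and
\[
\int_{\Sigma_T}\chi\bY_N\cdot\nabla y=-\int_{\Omega_{r,T}}\chi\dv\bY_N-\int_{\Omega_{r,T}}\nabla\chi\cdot\bY_N .
\]
By (a) and \eqref{E1}, $\|\bY_N\|_{L^2(\Omega_{r,T})}\le C_*\sqrt r$. So the terms containing $\nabla\omega$ and $\nabla\xi(h_N)$ are at most $C_*\|r\nt\omega\|_{L^2(\Sigma_T)}$ and $C_*r$, respectively. The term containing $\nabla\eta_r$ is $\frac1r\int_{\Omega_{r,T}}\omega\xi(h_N)\bY_N\cdot\nabla y$. By (a) and the Cauchy-Schwarz inequality, it is at most
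\[
-\frac1r\int_{\Omega_{r,T}}\omega\xi(h_N)\partial_yh_N+C_*\Big(\frac1r\int_{\Omega_{r,T}}\big(\one_{\{\Delta h_N>\varepsilon/r\}}+\omega\one_{\{h_N<\frac32\alpha(y+\delta^3)\}}\big)\Big)^{1/2}.
\]

By \eqref{E1}, we may assume that $y|\Delta h_N|^2\,{\rm d}x\,{\rm d}t$ converges weakly-$*$ to a finite measure $\lambda$ on $\overline\Omega\times[0,T]$. Put $\lambda_r=\lambda(\{0<y\le r\})$, so that $\lambda_r\to0$ as $r\to0$. Splitting the layer at $y=\varepsilon r$ and using Chebyshev's inequality, we find
\[
\limsup_{N\to\infty}\frac1r\big|\Omega_{r,T}\cap\{\Delta h_N>\varepsilon/r\}\big|\le C\varepsilon+\varepsilon^{-3}\lambda_r .
\]
Now use (b) with \eqref{sign} on the wall and (c) in the layer, and let $N\to\infty$. By \eqref{strong} and \eqref{ell},
\begin{multline}\label{main}
\frac1r\int_{\Omega_{r,T}}\omega\xi(h)\partial_yh\le\int_{\Sigma_T}\omega\xi(h)\ell+\frac CL+C_*\Big(\varepsilon+\frac r\varepsilon+\|r\nt\omega\|_{L^2(\Sigma_T)}\Big)\\
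+C_*\Big(\varepsilon+\frac{\lambda_r}{\varepsilon^3}+\frac1r\int_{\Omega_{r,T}}\omega\one_{\{h\le2\alpha y\}}\Big)^{1/2}.
\end{multline}
Here $C$ is independent of $L$ and $\alpha$, and both $C$ and $C_*$ are independent of $\varepsilon$, $r$ and $\omega$.

{\bf Step 6. The set $Z=\{\psi=1\}$.} On $\Sigma_T$ define
\[
a_r=\frac2{3r^2}\int_r^{2r}h\,{\rm d}y,\qquad E_r=\Big(\int_0^{2r}y\big(|\nabla^2h|^2+|\nabla h|^2\big)\,{\rm d}y\Big)^{1/2}.
\]
By \eqref{limb}, $E_r\to0$ in $L^2(\Sigma_T)$. For almost every $(x',t)$, the function $y\mapsto h$ belongs to $H^1(0,2r_0)$ and equals $1-\psi$ at $y=0$. Thus $a_r\to\infty$ almost everywhere off $Z$.

At almost every point of $Z$, the quantity $y\partial_yh-h$ tends to zero along some sequence $y\to0$, and its derivative is $y\partial_y^2h$. Therefore $|y\partial_yh-h|\le yE_r$, that is, $|\partial_y(h/y)|\le E_r/y$, for $y\le2r$. Since $a_r$ is a weighted mean of $h/y$ over $(r,2r)$, and $q_r=h(r)/r$ on $Z$,
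\begin{equation}\label{slope}
\Big|\frac hy-a_r\Big|\le E_r\ln\frac{2r}y\quad(0<y\le r),\qquad|q_r-a_r|\le E_r\qquad\text{a.e. on }Z.
\end{equation}

Let $\Theta\in C^1(\mathbb R)$ have compact support in $(3\alpha,\infty)$, with $0\le\Theta\le1$. We use \eqref{main} with $\omega=\omega_r=\Theta(a_r)$ and examine its terms as $r\to0$.

First, $\omega_r\to0$ in $L^2(\Sigma_T\setminus Z)$. By \eqref{zero}, $\int_{\Sigma_T}\omega_r\xi(h)\ell\to0$. By \eqref{limb}, the normal segments based outside $Z$ contribute $o(1)$ to both layer integrals in \eqref{main}.

Second, let $\Xi$ be a primitive of $(\Theta')^2$, which is bounded. We have $a_r\in L^2(0,T;H^2(\Gamma))$ and $r^2|\Delta_\Gamma a_r|\le CE_r$. Hence
\[
\|r\nt\omega_r\|_{L^2(\Sigma_T)}^2=-r^2\int_{\Sigma_T}\Xi(a_r)\Delta_\Gamma a_r\to0 .
\]

Third, on a segment based in $Z$ with $\omega_r\ne0$, the inequality $h\le2\alpha y$ and \eqref{slope} imply $E_r\ln(2r/y)\ge\alpha$. These segments therefore contribute at most $C\alpha^{-1}\|E_r\|_{L^1(\Sigma_T)}=o(1)$ to the last integral in \eqref{main}.

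Fourth, on the same segments, for $r\le1/(6\alpha)$,
\[
\frac1r\int_0^r\xi(h)\partial_yh\,{\rm d}y=\frac1r\int_0^{h(r)}\xi(s)\,{\rm d}s\ge\min\Big\{q_r,\frac1{2r}\Big\}\ge3\alpha-E_r .
\]
The factor $1+O(y)$ in the volume element changes the left side of \eqref{main} by only $O(r)$.

Inserting these four facts into \eqref{main}, we obtain
\[
3\alpha\limsup_{r\to0}\int_Z\Theta(a_r)\le\frac CL+C_*\sqrt\varepsilon .
\]
Let $\varepsilon\to0$ and then $L\to\infty$. It follows that $\int_Z\Theta(a_r)\to0$ for all admissible $\alpha$ and $\Theta$. By \eqref{slope}, the nonnegative functions $a_r$ are bounded in $L^2(Z)$, so Chebyshev's inequality controls their large values. Hence $a_r\to0$ in measure on $Z$, and so does $q_r$. By \eqref{zero}, $q=0=\ell$ almost everywhere on $Z$.

The functions $m$ and $B_\delta$ are even, and $\gamma'(-1)=0$. Steps 5 and 6 therefore apply also to $-\phi$, and give $q=0=\ell$ almost everywhere on $\{\psi=-1\}$. Together with Step 4, this shows that $q_r\rightharpoonup\ell$ in $L^2(\Sigma_T)$. Thus $\cL=\cL_\infty$, equation \eqref{wall} is \eqref{W4}, and the energy inequality of Step 2 is \eqref{W5}. This proves Theorem \ref{TH}.\qed

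\end{document}
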